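\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{guess}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\begin{document}

\title{A short route to relatively small counterexamples to Hedetniemi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hedetniemi's conjecture asserted that a product $G\times H$ is $c$-colourable only if one of its factors is. Shitov disproved it for very large $c$, and Zhu found a counterexample with $c=125$ whose factors have $3{,}403$ and $10{,}501$ vertices. We give a simpler argument, made of one pigeonhole step and one greedy choice. It applies to any graph that splits into few sets whose neighbourhoods have small chromatic number. With a triangle-free graph on $13$ vertices, it disproves the conjecture without any outside theorem. With the Borsuk--Ulam theorem, it gives a counterexample with $c=11$ whose factors have $375$ and $242$ vertices. We also give a short proof of Zhu's theorem for his own graphs, for all values of his parameters.
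\end{abstract}

\section{Introduction}

In the \emph{product} $G\times H$ of two finite graphs, the vertices are the pairs $(x,y)\in V(G)\times V(H)$, and two pairs are adjacent when they are adjacent in both coordinates. A proper colouring of either factor pulls back to the product. Hedetniemi \cite{Hed} expected that no colouring of the product can do better.

\begin{guess}[Hedetniemi]\label{hj}
If $\chi(G)>c$ and $\chi(H)>c$, then $\chi(G\times H)>c$.
\end{guess}

This is true for $c\le3$ \cite{ES}, but Shitov \cite{Shitov} showed that it is false for large $c$. Zhu \cite{Zhu} turned Shitov's argument into an explicit family of counterexamples with $c=3q+2$. They are built from a graph of odd girth $7$ whose fractional chromatic number is a little above $3$. Such a graph on $83$ vertices, found by Exoo with a computer, gives $c=125$ and factors of orders $3{,}403$ and $10{,}501$.

Using topological bounds for graphs with wide colourings, Tardif \cite{Tardif13} then reached $c=13$, Wrochna \cite{Wrochna} reached $c=5$ (with factors of orders $4{,}686$ and $30$), and Tardif \cite{Tardif4} reached $c=4$. A recent preprint of Raanes \cite{Raanes} uses equivariant topology to keep $\chi(G\times H)$ bounded while $\chi(G)$ and $\chi(H)$ grow, without estimating the orders of the graphs; a correction to it is reported in \cite{Zeiss}.

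The simplest earlier proof that we know is Wrochna's proof for $c=7$ \cite[Section 3]{Wrochna}. Like Zhu's, it uses four kinds of maps on $V(G)$: the constants, one map that selects a part of $G$, cliques of maps that properly colour the \emph{second} neighbourhood of that part, and two-valued maps linking the selecting map to the cliques.

This paper shows that neither the linking maps nor the second neighbourhoods are needed. We look at the colours of the cliques first, and choose the selecting map afterwards (Theorem \ref{thm-main}). As a result, odd girth $7$ can be weakened to triangle-freeness, and a base graph on $13$ vertices, checked by hand, already refutes Conjecture \ref{hj} (Corollary \ref{cor-free}). Another choice of $G$ improves all three of Zhu's numbers, to $c=11$ and orders $375$ and $242$ (Corollary \ref{cor-small}).

Zhu's exact statement, for his own graphs and all his parameters, is proved as Theorem \ref{thm-zhu}. His second factor contains the linking vertices by definition, so there we follow his plan. The gain in that part is narrower: the case analysis that takes up most of his proof is replaced by Lemma \ref{lem-clique} and a transposition of two colours.

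\section{Exponential graph}

We write $[c]=\{1,\ldots,c\}$ and $[b,c]=\{b,\ldots,c\}$. For $S\subseteq V(G)$, let $N(S)$ be the set of all vertices with a neighbour in $S$; it may meet $S$.

The vertices of the \emph{exponential graph} $K_c^G$ are the maps $V(G)\to[c]$. Two maps $f,f'$ are adjacent, written $f\sim f'$, if $f(x)\ne f'(x')$ whenever $x$ and $x'$ are adjacent in $G$. Let $g_t$ be the constant map with value $t$. The definition can be restated as follows.

\begin{observation}\label{ob}
We have $f\sim f'$ if and only if, for each value $t$ taken by both maps, no edge of $G$ joins $f^{-1}(t)$ to $f'^{-1}(t)$. In particular, $f\sim g_t$ if $t$ is not a value of $f$.
\end{observation}

\begin{lemma}[\cite{ES}]\label{lem-homo}
Suppose that each vertex $y$ of a graph $H$ is assigned a map $f_y:V(G)\to[c]$, and that $f_y\sim f_{y'}$ for all $yy'\in E(H)$. Then $\chi(G\times H)\le c$.
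\end{lemma}
\begin{proof}
Give $(x,y)$ the colour $f_y(x)$.
\end{proof}

Let $\rho$ be a proper colouring of an induced subgraph $G[U]$ with colours from $[c]$. We denote by $\rho^t$ the map that equals $\rho$ on $U$ and equals $t$ elsewhere. The \emph{boundary} of $U$ is the set of vertices of $U$ that have a neighbour outside $U$. The next lemma is a general form of the clique used by Shitov \cite{Shitov}.

\begin{lemma}\label{lem-clique}
If $\rho\le\ell$ on the boundary of $U$, then $\rho^s\sim\rho^t$ for all distinct $s,t\in[\ell+1,c]$.
\end{lemma}
\begin{proof}
Let $xx'$ be an edge. If both ends are in $U$, then $\rho^s(x)\ne\rho^t(x')$ because $\rho$ is proper. If neither is, the two values are $s$ and $t$. Otherwise one value is at most $\ell$ and the other exceeds $\ell$.
\end{proof}

\section{Construction of counterexamples}

Let $n,k,\ell,c$ be positive integers with $c\ge k+\ell+n$. Let $G$ be a graph with a vertex partition $S_1,\ldots,S_n$ that has the following property.
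\begin{quote}
$(*)$ For each $a\in[n]$ there are a set $U_a\supseteq N(S_a)$ and a proper colouring $\rho_a:U_a\to[k]$ of $G[U_a]$ with $\rho_a\le\ell$ on the boundary of $U_a$.
\end{quote}
For $\ell=k$, this just says that each $N(S_a)$ induces a $k$-colourable graph. Let $H$ have one vertex for each entry of the following list of maps:
\begin{enumerate}
\item[(1)] $g_t$, for $t\in[c]$;
\item[(2)] $\rho_a^t$, for $a\in[n]$ and $t\in[\ell+1,c]$;
\item[(3)] for each sequence $\tau=(t_1,\ldots,t_n)$ of distinct elements of $[k+1,c]$, the map $\phi_\tau$ that equals $t_a$ on $S_a$ for every $a$.
\end{enumerate}
Two distinct vertices of $H$ are joined when their maps are adjacent.

\begin{theorem}\label{thm-main}
The product $G\times H$ is $c$-colourable, but $H$ is not.
\end{theorem}
\begin{proof}
The first claim is Lemma \ref{lem-homo}. Suppose that $\Psi$ is a proper $c$-colouring of $H$. The constants form a clique, so we may name the colours so that $\Psi(g_t)=t$. By Observation \ref{ob}, the colour of every map in $H$ is then one of its values.

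For each $a$, the maps $\rho_a^t$ form a clique of size $c-\ell\ge k+n$, by Lemma \ref{lem-clique}. So at least $n$ of them have a colour greater than $k$, and each of these satisfies $\Psi(\rho_a^t)=t$. We can therefore choose, one after another, distinct $t_1,\ldots,t_n>k$ with
$$\Psi(\rho_a^{t_a})=t_a\qquad\text{for all }a\in[n].$$

Let $\tau=(t_1,\ldots,t_n)$. Then $\Psi(\phi_\tau)=t_a$ for some $a$. The only value that $\phi_\tau$ and $\rho_a^{t_a}$ can share is $t_a$. The first map takes it only on $S_a$, and the second only outside $N(S_a)$. So these two vertices are adjacent and have the same colour, a contradiction.
\end{proof}

Thus every graph $G$ that satisfies $(*)$ and has $\chi(G)>c$ refutes Conjecture \ref{hj}. We give two independent ways of finding one.

\subsection*{An elementary example}

The graph $F[K_q]$ has vertex set $V(F)\times[q]$, and distinct vertices $(u,j)$ and $(u',j')$ are adjacent when $u=u'$ or $uu'\in E(F)$. It has the same independence number as $F$.

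\begin{corollary}\label{cor-free}
Let $F$ be a triangle-free graph with $p$ vertices and independence number $\alpha$. If $3q+p\le c<pq/\alpha$, then Conjecture \ref{hj} fails for $c$, with $G=F[K_q]$.
\end{corollary}
\begin{proof}
We have $\chi(G)\ge pq/\alpha>c$. For $v\in V(F)$ let $S_v=\{v\}\times[q]$. Let $\rho_v$ give colour $q+j$ to $(v,j)$, and colour $j$ to $(u,j)$ for each neighbour $u$ of $v$. This is proper since $F$ is triangle-free. Its domain contains $N(S_v)$, so its boundary misses $S_v$. Hence $(*)$ holds with $n=p$, $k=2q$ and $\ell=q$.
\end{proof}

Take for $F$ the graph of Greenwood and Gleason \cite{GG}, in which two elements of $\mathbb Z_{13}$ are adjacent when they differ by $\pm1$ or $\pm5$. A sum of two such differences is $0,\pm2,\pm3,\pm4$ or $\pm6$ modulo $13$, so $F$ is triangle-free.

Suppose that $F$ has five independent vertices. The five cyclic gaps between them add up to $13$ and none is $1$ or $5$, so all lie in $\{2,3,4\}$. As $13$ is odd, some gap is $3$. A gap $3$ cannot be next to a gap $2$, so the gaps on both sides of it are at least $3$. This forces the cyclic sequence $3,3,3,2,2$, which does have a $3$ next to a $2$. Hence $\alpha\le4$.

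For $q=53$ we have $3q+13=172<13q/4$. So Conjecture \ref{hj} fails for $c=172$.

\subsection*{A small example}

Here we use the Borsuk--Ulam theorem in its covering form \cite[Theorem 2.1.1]{Mat}: \emph{if $d+1$ closed sets cover the sphere $S^d$, then one of them contains two antipodal points.}

For $n,k\ge2$, let $G_{n,k}$ have as vertices the pairs $(a,x)$ with $a\in[n]$ and $x\in\{0,1,\ldots,k\}^n$. Join $(a,x)$ to $(b,y)$ when
$$x_b\ne0,\qquad y_a\ne0,\qquad\text{and there is no $i$ with }x_i=y_i\ne0.$$
This rule creates no loops.

\begin{corollary}\label{cor-small}
If $2k+n\le c<nk$, then Conjecture \ref{hj} fails for $c$, with $G=G_{n,k}$. In particular, it fails for every $c\ge9$, and for $c=11$ it fails for graphs with $375$ and $242$ vertices.
\end{corollary}
\begin{proof}
Let $S_a$ be the set of vertices with first entry $a$, let $U_a=\{(b,y):y_a\ne0\}$, and let $\rho_a(b,y)=y_a$. By the adjacency rule, $(*)$ holds with $\ell=k$. We show that $\chi(G)\ge nk$.

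Let $\Sigma\cong S^{nk-2}$ be the unit sphere in the space of real $n\times k$ matrices whose entries sum to $0$. By compactness, there is $\varepsilon>0$ such that every $z\in\Sigma$ has an entry at most $-2\varepsilon$. Let $X_{(a,x)}$ be the set of those $z\in\Sigma$ for which
\begin{itemize}
\item row $a$ has an entry at most $-2\varepsilon$;
\item $z_{i,x_i}\ge\varepsilon$ whenever $x_i\ne0$;
\item all entries of row $i$ are at most $\varepsilon$ whenever $x_i=0$.
\end{itemize}
These sets are closed and cover $\Sigma$. Suppose that $z\in X_{(a,x)}$ and $-z\in X_{(b,y)}$. Row $a$ of $-z$ has an entry at least $2\varepsilon$, so $y_a\ne0$. Likewise $x_b\ne0$. No position is positive in both $z$ and $-z$, so $x_i=y_i\ne0$ never occurs. Hence $(a,x)$ and $(b,y)$ are adjacent. If $G$ had a proper colouring with $nk-1$ colours, the unions of the sets $X_v$ over the colour classes would contradict the Borsuk--Ulam theorem.

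For $c\ge9$, take $k=2$ and $n=c-4$. For $c=11$ we may also take $n=3$ and $k=4$. Then $G$ has $3\cdot5^3=375$ vertices and $H$ has $11+3\cdot7+7\cdot6\cdot5=242$ vertices.
\end{proof}

\subsection*{Zhu's examples}

Recall that $\chi_f(F)=\inf_q\chi(F[K_q])/q$. Let $F$ be a graph on the vertex set $[p]$ with no cycle of length $3$ or $5$ and with $\chi_f(F)>3+4/(p-1)$. For an integer $q\ge(p-1)/2$, put $c=3q+2$, $T=[2q+2,c]$ and $G=F[K_q]$. Note that $[p]\subseteq[2q+1]$. Zhu's second factor, which we call $Z$, is made of
\begin{enumerate}
\item[(1)] a clique $g_1,\ldots,g_c$;
\item[(2)] a vertex $\phi$, joined to $g_s$ for $s>p$;
\item[(3)] for each $i\in[p]$, a clique of $2q+1$ vertices $\mu_{i,t}$, $t\in[q+2,c]$, with $\mu_{i,t}$ joined to $g_i$ and to $g_s$ for $s\in T\setminus\{t\}$;
\item[(4)] vertices $\theta_{i,t}$ for $i\in[p]$ and $t\in T$, with $\theta_{i,t}$ joined to $\phi$, to $\mu_{i,t}$, and to $g_s$ for $s\notin\{i,t\}$.
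\end{enumerate}

\begin{theorem}[Zhu \cite{Zhu}]\label{thm-zhu}
The product $G\times Z$ is $c$-colourable, but neither $G$ nor $Z$ is.
\end{theorem}
\begin{proof}
The lower bounds are argued as in \cite{Zhu}. First, $\chi(G)\ge q\chi_f(F)>c$. Next, suppose that $\Psi$ is a proper $c$-colouring of $Z$ with $\Psi(g_s)=s$ for all $s$, and let $i=\Psi(\phi)\in[p]$. The $2q+1$ vertices $\mu_{i,t}$ have distinct colours other than $i$. So some $\mu_{i,t}$ has a colour in $T$, and this colour must be $t$. No colour is then left for $\theta_{i,t}$.

For the product we use Lemma \ref{lem-homo}. Given $i\in[p]$, define maps on the vertices $(u,j)$ of $G$ according to the distance $d$ from $u$ to $i$ in $F$:
$$
\begin{array}{c|cccc}
 & d=0 & d=1 & d=2 & d\ge3\\ \hline
\phi & u & u & u & u\\
\theta_{i,t} & t & t & i & i\\
\rho_i^t & 1+j & q+1+j & 1+j & t
\end{array}
$$
Let $g_s$ be the constant map, and let $\mu_{i,t}=\pi_i\circ\rho_i^t$, where $\pi_i$ exchanges the colours $1$ and $i$ (and $\pi_1$ is the identity). As $\rho_i^t$ omits $1$ and $T\setminus\{t\}$, the map $\mu_{i,t}$ omits $i$ and $T\setminus\{t\}$. So every neighbour of $g_s$ in $Z$ omits the value $s$, which settles the edges at $g_s$.

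Since $F$ has no $3$-cycle or $5$-cycle, its vertices with $d=1$ are independent, and so are those with $d\in\{0,2\}$. Hence the last row restricts to a proper colouring $\rho_i$ of the part $d\le2$ of $G$, with $\rho_i\le q+1$ on the boundary. By Lemma \ref{lem-clique}, the maps $\rho_i^t$, $t\in[q+2,c]$, are pairwise adjacent, and so are the maps $\mu_{i,t}$.

Finally, let $t\in T$. The maps $\phi$ and $\theta_{i,t}$ can share only the value $i$, which they take at $d=0$ and $d\ge2$ respectively. The maps $\theta_{i,t}$ and $\mu_{i,t}$ can share only $t$, which they take at $d\le1$ and $d\ge3$. As $d$ changes by at most $1$ along an edge of $G$, both pairs are adjacent by Observation \ref{ob}.
\end{proof}

The orders of $G$ and $Z$ are $pq$ and $(p+1)c+1$. For Exoo's graph, reported in \cite{Zhu} to have odd girth $7$, order $83$ and independence number $27$, the choice $q=41$ gives $c=125$ and the orders $3{,}403$ and $10{,}501$. In all the examples above, deleting edges if necessary makes both chromatic numbers exactly $c+1$.

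\section{Remarks and a question}

(1) The bound $\chi(G_{n,k})\ge nk$ is not essentially new, and its proof above is the usual Borsuk graph argument. Gy\'arf\'as, Jensen and Stiebitz \cite{GJS} constructed, for each $m$, an $m$-chromatic graph with an $m$-colouring in which every colour class has an independent neighbourhood. For $m=nk$, arranging the colours in $n$ groups of $k$ gives a homomorphism from their graph to $G_{n,k}$. The idea of grouping colours in this way is due to Wrochna \cite{Wrochna}. Corollary \ref{cor-small} does not reach the values $4\le c\le8$, which are settled in \cite{Wrochna,Tardif4}.

\medskip

(2) Since the Ramsey number $R(3,9)$ equals $36$ \cite{GR}, some triangle-free graph has $35$ vertices and independence number at most $8$. With $q=30$, Corollary \ref{cor-free} then gives Zhu's value $c=125$ with a first factor of order $1{,}050$. The second factor is far larger than his, however, because it has a vertex for every sequence $\tau$. This shows what the linking vertices $\theta_{i,t}$ do. They replace all the maps $\phi_\tau$ by a single map $\phi$, and the price is that $5$-cycles must be excluded.

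\begin{question}
In Corollary \ref{cor-free}, can the second factor always be chosen with order bounded by a polynomial in $c$ that does not depend on $F$?
\end{question}

\end{document}
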